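\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newlist{enuma}{enumerate}{1}
\setlist[enuma,1]{label=\textnormal{(\alph*)}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ddt}{\left.\frac{d}{dt}\right|_{t=0}}
\DeclareMathOperator{\Curv}{Curv}
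\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\id}{id}

\title[Irreducibility and smoothness of curvature measures]{Irreducibility and smoothness of\\ translation invariant curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schuhmacher and Wannerer conjectured that the translation invariant curvature measures of convex bodies in $\RR^n$ with total mass zero form, in each degree and parity, an irreducible representation of the general linear group, and that smooth curvature measures are dense. They confirmed this in degrees $0$ and $n-2$. We prove both conjectures in all degrees, and we determine all closed invariant subspaces of the space of curvature measures. The main step is a formula that recovers a curvature measure of total mass zero from its first moments. As applications, we obtain an integral representation of arbitrary curvature measures on smooth bodies, a local version of McMullen's conjecture, and a characterization of the continuous tensor-valued curvature measures of Hug and Weis.
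\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and principal results}

Federer's curvature measures \cite{Federer} localize the intrinsic volumes of a convex body. Schneider \cite{Schneider:Curv} characterized them by a short list of axioms, one of which is rotation invariance. Kiderlen and Weil \cite{KW,Weil} studied the much larger class that arises when only translation invariance is required. We use the terminology of Schuhmacher and Wannerer \cite{SW}. Throughout, $n\geq 2$, and $\calK(\RR^n)$ is the space of convex bodies (nonempty compact convex sets) with the Hausdorff metric.

\begin{definition}\label{def:curv}
A \emph{translation invariant curvature measure} $\Phi$ assigns to each $K\in\calK(\RR^n)$ a complex Borel measure $\Phi(K)=\Phi(K,\,\cdot\,)$ on $\RR^n$ in such a way that
\begin{enuma}
\item $\Phi(K)$ and $\Phi(L)$ have the same restriction to each open set $U$ with $K\cap U=L\cap U$;
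\item $\Phi(K+x,\beta+x)=\Phi(K,\beta)$ for all $x\in\RR^n$ and all Borel sets $\beta$;
\item $K\mapsto\Phi(K)$ is weakly continuous.
\end{enuma}
\end{definition}

These maps form a locally convex space $\Curv=\Curv(\RR^n)$, whose topology is recalled in Section~\ref{sec:prelim}. The group $G=GL(n,\RR)$ acts on it by $(g\cdot\Phi)(K,\beta)=\Phi(g^{-1}K,g^{-1}\beta)$. The space $\Curv$ is the direct sum of the invariant subspaces $\Curv_k^\pm$, $0\leq k\leq n$, on which $t\id$ acts by $t^{-k}$ for $t>0$ and $-\id$ acts by $\pm1$. One calls $k$ the degree and $\pm$ the parity.

The basic examples come from the normal cycle $\nc(K)\subseteq \RR^n\times S^{n-1}$, which consists of the pairs $(x,u)$ such that $u$ is an outer unit normal of $K$ at $x$. A curvature measure is \emph{smooth} \cite{BernigFu} if it has the form
\begin{equation}\label{eq:smooth}
\Phi(K,\beta)=c\vol(K\cap\beta)+\int_{\nc(K)}\mathbf 1_\beta(x)\,\omega,
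\end{equation}
where $c\in\CC$ and $\omega$ is a smooth translation invariant $(n-1)$-form on $\RR^n\times S^{n-1}$. We write $\Curv^{sm}$ for the space of smooth curvature measures.

By a theorem of Weil \cite{Weil}, the total mass $(\glob\Phi)(K)=\Phi(K,\RR^n)$ belongs to the space $\Val$ of continuous translation invariant valuations. The graded components of $\Val$ are irreducible by Alesker's theorem \cite{Alesker:Irr}. The structure of $\Curv$ therefore depends on the kernel $\Z=\bigoplus\Z_k^\pm$ of $\glob$. Schuhmacher and Wannerer conjectured that $\Curv^{sm}$ is dense and that each $\Z_k^\pm$ is irreducible \cite[Conjectures 1.2 and 1.3]{SW}. They proved this in degrees $0$ and $n-2$, and gave explicit descriptions in degrees $n-1$ and $n$. Our first two results establish the conjectures in full.

\begin{theorem}\label{thm:irr}
For every $k\in\{0,\ldots,n-2\}$, the representations $\Z_k^+$ and $\Z_k^-$ of $GL(n,\RR)$ are nonzero and irreducible.
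\end{theorem}

\begin{theorem}\label{thm:smooth}
For every $k\in\{0,\ldots,n\}$, the smooth vectors of the representation $\Curv_k$ are exactly the smooth curvature measures of degree $k$. In particular, $\Curv_k^{sm}$ is dense in $\Curv_k$.
\end{theorem}

Theorem~\ref{thm:irr} shows that $\Curv_k^\pm$ has length at most $2$. It leaves open whether $\Z_k^\pm$ has an invariant complement, that is, whether valuations can be localized equivariantly. Apart from trivial cases they cannot, even on a dense subspace. This gives the full analogue of Alesker's theorem.

\begin{theorem}\label{thm:lattice}
The only closed invariant subspaces of $\Curv_k^\pm$ are $\{0\}$, $\Z_k^\pm$, and $\Curv_k^\pm$. For $k\leq n-1$ these three spaces are distinct, except that $\Z_0^-=\Curv_0^-$ and $\Z_{n-1}^+=\{0\}$. Every closed invariant subspace of $\Curv$ is a direct sum of such spaces.
\end{theorem}

Our starting point is the \emph{Bernig embedding} of \cite{SW},
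$$B\colon \Z_k^\pm\to\Val_{k+1}^\pm(\RR^n,\CC^n),\qquad (B\Phi)(K)=\int_{\RR^n}x\,d\Phi(K,x).$$
It is shown in \cite[Theorem 1.6]{SW} that the target has length $2$ if $k+1\in\{1,n-1\}$. The proof is a computation with highest weight vectors, and it uses that valuations of these two degrees are described by functions on the sphere. We avoid such descriptions by constructing an inverse of $B$. It is a kind of divergence, built from the first variation of Bernig and Fu \cite{BernigFu}. We write $\Phi(K,f)$ for the integral of $f$ with respect to $\Phi(K)$.

\begin{theorem}\label{thm:inversion}
For every smooth valuation $\phi=(\phi_1,\ldots,\phi_n)\in\Val(\RR^n,\CC^n)$ there is a unique $\delta\phi\in\Z\cap\Curv^{sm}$ such that
\begin{equation}\label{eq:delta}
(\delta\phi)(K,\xi)=\sum_{j=1}^n\ddt\phi_j\big(\{x+t\xi(x)e_j\colon x\in K\}\big)
\end{equation}
for all convex bodies $K$ and all affine functions $\xi\colon\RR^n\to\RR$. If $\Phi\in\Z_k$, where $0\leq k\leq n-1$, and $B\Phi$ is smooth, then
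$$\delta B\Phi=(n-k)\,\Phi.$$
\end{theorem}

Theorem~\ref{thm:smooth} is an immediate consequence. Moreover, the composition $B\delta$ can be expressed through the action of the Lie algebra. A short algebraic argument then yields Theorem~\ref{thm:irr}, together with the following extension of \cite[Theorem 1.6]{SW} to all degrees.

\begin{theorem}\label{thm:Val}
For every $k\in\{0,\ldots,n-2\}$, the representation $\Val_{k+1}^\pm(\RR^n,\CC^n)$ has length $2$. Its space of smooth vectors is the direct sum of two irreducible subrepresentations, namely the kernel of $\delta$ and $B(\Z_k^\pm\cap\Curv^{sm})$.
\end{theorem}

Besides \cite{SW}, the closest earlier work is that of Knoerr \cite{Knoerr:area} on area measures, which live on the sphere and are local with respect to the normal vector. Using his results on convex functions \cite{Knoerr:local}, he proved the counterpart of Theorem~\ref{thm:smooth} for area measures. He also proved an irreducibility theorem for them, with respect to the joint action of $GL(n,\RR)$ and of the algebra $C(S^{n-1})$. Our irreducibility results concern the group alone, and our proofs do not rely on these papers.

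\subsection{Applications}

\subsubsection{Integral representation}
The density conjecture was meant to express that $\Phi(K)$ is determined by the curvature of $\partial K$. We show that this is literally true, even when $\Phi$ is not smooth. For a convex body $K$ of class $C^2_+$, let $n_K$ be the Gauss map and $h_K$ the support function. Recall that the restriction of $D^2h_K(u)$ to $u^\perp$ is the inverse of the shape operator.

\begin{theorem}\label{thm:rep}
Let $0\leq k\leq n-1$. There are ellipsoids $L_1,\ldots,L_m$ and functions $a_1(u,R),\ldots,a_m(u,R)$, each a linear combination of the $k\times k$ minors of the matrix $R$ with coefficients smooth in $u\in S^{n-1}$, such that
$$\Phi(K,\beta)=\sum_{l=1}^m\int_{n_K(\beta\cap\partial K)}a_l\big(u,D^2h_K(u)\big)\,d\mu_l(u)$$
for all $\Phi\in\Curv_k$, all $K$ of class $C^2_+$, and all Borel sets $\beta$. Here $\mu_l$ is the image of $\Phi(L_l)$ under the Gauss map of $L_l$.
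\end{theorem}

\subsubsection{A local version of McMullen's conjecture}
McMullen's conjecture, proved by Alesker \cite{Alesker:Irr}, states that mixed volumes span a dense subspace of $\Val$. Let $L$ be a convex body of class $C^\infty_+$ with the origin in its interior. The \emph{relative curvature measures} $C_k^L\in\Curv_k$, see \cite{KW,Hug}, are defined by the local Steiner formula
\begin{equation}\label{eq:steiner}
\vol\{x+s\nabla h_L(u)\colon (x,u)\in\nc(K),\ x\in\beta,\ 0<s\leq t\}=\sum_{k=0}^{n-1}t^{n-k}C_k^L(K,\beta).
\end{equation}
The total mass of $C_k^L(K)$ is $\binom nk V(K[k],L[n-k])$. For the unit ball $L=B^n$ one obtains Federer's curvature measures, up to normalization.

\begin{corollary}\label{cor:mcmullen}
For $0\leq k\leq n-1$, the relative curvature measures $C_k^L$ span a dense subspace of $\Curv_k$. Those for which $L$ is a centered ellipsoid span a dense subspace of $\Curv_k^+$.
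\end{corollary}

\subsubsection{Characterization of tensor-valued curvature measures}
Let $\TT^p$ be the space of symmetric tensors of rank $p$, viewed as homogeneous polynomials of degree $p$ on $\RR^n$ with complex coefficients. Thus a vector $x$ is the polynomial $\langle x,\,\cdot\,\rangle$. Put $Q(y)=|y|^2$ and $Q_F(y)=|\Pi_Fy|^2$, where $\Pi_F$ is the orthogonal projection onto the linear subspace parallel to $F$. For a polytope $P$, let $\calF_k(P)$ be the set of $k$-faces and $N(F,P)$ the normal cone at $F$. Up to normalization, the tensorial curvature measures of Hug and Weis \cite{HugWeis} are $\phi_n^{r,0,0}(P,\beta)=\int_{P\cap\beta}x^r\,dx$ and
$$\phi_k^{r,s,l}(P,\beta)=\sum_{F\in\calF_k(P)}Q_F^l\int_{F\cap\beta}x^r\,dx\int_{N(F,P)\cap S^{n-1}}u^s\,du,\qquad 0\leq k\leq n-1.$$
Hug and Schneider \cite{HugSchneider} showed that they extend continuously to $\calK(\RR^n)$ if $l\leq1$. They also characterized the corresponding measures on $\RR^n\times S^{n-1}$.

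For measures on $\RR^n$, the characterization problem is posed in \cite{HugWeis} for polytopes and in \cite{SW} for convex bodies. The smooth case is due to Saienko \cite{Saienko}. As observed in \cite{SW}, the irreducibility conjecture removes the smoothness assumption for translation invariant measures. We solve the problem for convex bodies without assuming translation invariance.

\begin{theorem}\label{thm:tensor}
Let $\Gamma$ assign to each convex body a $\TT^p$-valued Borel measure on $\RR^n$. Suppose that $\Gamma$ has properties \textnormal{(a)} and \textnormal{(c)} of Definition~\ref{def:curv} and is isometry covariant, that is,
$$\Gamma(\vartheta K,\vartheta\beta)=\vartheta\,\Gamma(K,\beta),\qquad \Gamma(K+t,\beta+t)=\sum_{j=0}^p\Gamma_j(K,\beta)\,t^j$$
for all $\vartheta\in O(n)$ and $t\in\RR^n$, with some $\Gamma_j(K,\beta)\in\TT^{p-j}$. Then $\Gamma$ is a linear combination of the maps $Q^m\phi_k^{r,s,l}$ with $2m+r+s+2l=p$ and $l\in\{0,1\}$, where $l=0$ if $k\in\{0,n-1\}$ and $s=l=0$ if $k=n$.
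\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We write $V=\CC^n$ and extend the Euclidean inner product bilinearly to $V$. The Lie algebra of $G$ is denoted by $\fg$, and its matrix units by $E_{ij}$, so that $E_{ij}x=x_je_i$.

\subsection{Representations}
All representations of $G$ are continuous representations on complete locally convex Hausdorff spaces. For such a representation $U$, let $U^\infty$ be the dense subspace of smooth vectors and $U^\fin$ the subspace of $O(n)$-finite vectors. By a \emph{module} we mean a $(\fg,O(n))$ module. A representation or module is \emph{admissible} if its $O(n)$ isotypic components are finite-dimensional. This property is preserved by tensoring with $V$.

If $U$ is admissible, then $U^\fin\subseteq U^\infty$ is a module. Moreover, $N\mapsto N^\fin$ is an inclusion preserving bijection from the closed invariant subspaces of $U$ onto the submodules of $U^\fin$, whose inverse is given by taking closures; see \cite[Lemma 6.2]{SW}. Hence irreducibility and length can be read off from $U^\fin$.

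\subsection{Translation invariant valuations}
The Banach space $\Val=\Val(\RR^n)$ carries the action $(g\cdot\phi)(K)=\phi(g^{-1}K)$ and is graded by degree and parity. Its smooth vectors are called smooth valuations. We need the following results; see also \cite[Chapter 6]{Schneider:BM}.

\begin{theorem}\label{thm:val-facts}\leavevmode
\begin{enuma}
\item \textnormal{(Hadwiger)} $\Val_n$ is spanned by the volume, and $\Val_0$ consists of the constants.
\item \textnormal{(McMullen \cite{McMullen})} Each $\phi\in\Val_{n-1}$ has the form $\phi(K)=\int f\,dS_{n-1}(K)$ with $f\in C(S^{n-1})$, where $S_{n-1}(K)$ is the surface area measure. One has $\phi=0$ if and only if $f$ is linear.
\item \textnormal{(Klain \cite{Klain}, Schneider \cite{Schneider:simple})} If $k\leq n-2$ and $\phi\in\Val_k$ vanishes on all convex bodies with empty interior, then $\phi=0$.
\item \textnormal{(Alesker \cite{Alesker:Irr})} For $1\leq k\leq n-1$, the infinite-dimensional representations $\Val_k^\pm$ are admissible and irreducible.
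\item \textnormal{(Alesker \cite{Alesker:manifolds}, see also \cite{HK})} $\Val^\infty=\glob(\Curv^{sm})$.
\end{enuma}
\end{theorem}

By (b) and the open mapping theorem, $\Val_{n-1}$ is isomorphic, as a Banach representation of $O(n)$, to the space of continuous functions on $S^{n-1}$ orthogonal to the linear ones. Thus $f$ can be chosen smooth if $\phi$ is smooth.

On $\Val(\RR^n,V)=\Val\otimes V$ the group acts diagonally. Parity refers to the action of $-\id$, so that $\Val_k^\pm(\RR^n,V)=\Val_k^\mp\otimes V$. An element of this space is smooth, or $O(n)$-finite, if and only if its components are.

\subsection{Curvature measures}
As in \cite{SW}, the topology of $\Curv$ is given by the seminorms
$$\Phi\mapsto\sup\{|\Phi(K,f)|\colon K\subseteq rB^n,\ f\in\mathcal C\},$$
where $r>0$ and $\mathcal C\subseteq C_0(\RR^n)$ is compact. It is complete, and the action of $G$ is continuous \cite[Proposition 4.7 and Lemma 6.6]{SW}. Part (a) of the next theorem goes back to \cite{Schneider:Curv,KW}, see \cite[Section 3]{SW}. The other parts are proved in \cite[Sections 5 and 6]{SW}.

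\begin{theorem}\label{thm:curv-facts}\leavevmode
\begin{enuma}
\item Let $\Phi\in\Curv_k$. Then $\Phi(K)$ is supported in $K$, and there is a function $\varphi$ on cones such that $\Phi(P,\beta)=\sum_{F\in\calF_k(P)}\varphi(N(F,P))\vol_k(F\cap\beta)$ for all polytopes $P$.
\item $\Curv_n$ is spanned by $\vol(K\cap\beta)$. The elements of $\Curv_{n-1}$ are the maps
$$\Phi_f(K,\beta)=\int_{\beta\times S^{n-1}}f(u)\,d\Theta_{n-1}(K,(x,u)),\qquad f\in C(S^{n-1}),$$
where $\Theta_{n-1}$ is the top support measure. The function $f$ is determined by $\Phi_f$.
\item The maps $\glob\colon\Curv\to\Val$ and $B\colon\Z\to\Val\otimes V$ are continuous and $G$ equivariant, and $B$ is injective.
\item $\Curv^{sm}\subseteq\Curv^\infty$.
\end{enuma}
\end{theorem}

By (c), $\Z$ is admissible, and hence so is $\Curv$. In \eqref{eq:smooth}, a form of bidegree $(k,n-1-k)$ defines a curvature measure of degree $k$. Therefore the homogeneous components of a smooth curvature measure are smooth, and for $k\leq n-1$ each element of $\Curv_k^{sm}$ is given by a form of this bidegree.

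\section{Inversion of the Bernig embedding}

In this section we prove Theorems~\ref{thm:inversion} and~\ref{thm:smooth}.

\subsection{The divergence of a vector-valued valuation}
If $\fg$ acts on a vector space $M$, we define an operator on $M\otimes V$ by
$$A=A_M=-\sum_{i,j=1}^nE_{ij}\otimes E_{ji}.$$
For $w=\sum_i w_i\otimes e_i$ this reads
\begin{equation}\label{eq:A}
(Aw)_i=-\sum_{j=1}^nE_{ji}\cdot w_j.
\end{equation}
The tensor $\sum E_{ij}\otimes E_{ji}$ is invariant under conjugation. Hence $A$ commutes with the diagonal action of $\fg$, and also with that of $G$ or $O(n)$ when these groups act compatibly on $M$. If $T\colon M\to M'$ commutes with $\fg$, then $T\otimes\id$ intertwines $A_M$ and $A_{M'}$. For $\phi\in\Val^\infty\otimes V$, formula \eqref{eq:A} becomes
\begin{equation}\label{eq:A-val}
(A\phi)_i(K)=\sum_{j=1}^n\ddt\phi_j\big((\id+tE_{ji})K\big).
\end{equation}

The next lemma is the first variation formula of Bernig and Fu \cite{BernigFu}, which builds on \cite{Rumin,BernigBroecker}. We include the short proof.

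\begin{lemma}\label{lemma:variation}
For every $\mu\in\Val^\infty$ there is a smooth translation invariant $(n-1)$-form $\tau$ on $\RR^n\times S^{n-1}$ such that, for all convex bodies $K$ and all affine maps $X\colon\RR^n\to\RR^n$,
$$\ddt\mu\big((\id+tX)K\big)=\int_{\nc(K)}\langle X(x),u\rangle\,\tau.$$
\end{lemma}

\begin{proof}
For the volume this is the divergence theorem, with $\tau$ the form representing $\Theta_{n-1}$. By Theorem~\ref{thm:val-facts}(e), we may thus assume that $\mu(K)=\int_{\nc(K)}\omega$. The contact form $\alpha=\sum u_i\,dx_i$ vanishes on normal cycles. On each contact plane $\ker\alpha$, multiplication by $d\alpha$ is an isomorphism from $(n-2)$-forms to $n$-forms. Hence there is a translation invariant form $\eta$ such that $d\omega+d\alpha\wedge\eta$ vanishes on $\ker\alpha$. After replacing $\omega$ by $\omega+\alpha\wedge\eta$, we have $d\omega=\alpha\wedge\tau$ with $\tau$ translation invariant.

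For small $t$, the maps $\id+tX$ lift to diffeomorphisms of $\RR^n\times S^{n-1}$ that carry $\nc(K)$ to $\nc((\id+tX)K)$. Their derivative at $t=0$ is a vector field $Y$ with $\alpha(Y)=\langle X(x),u\rangle$. Since $\nc(K)$ has no boundary, Cartan's formula gives
\[\ddt\mu\big((\id+tX)K\big)=\int_{\nc(K)}i_Y(\alpha\wedge\tau)=\int_{\nc(K)}\alpha(Y)\,\tau.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:delta}
For every $\phi\in\Val^\infty\otimes V$ there is a unique $\delta\phi\in\Z\cap\Curv^{sm}$ satisfying \eqref{eq:delta}. The map $\delta$ is linear and $G$ equivariant, and
$$B\delta=A.$$
In particular, $\delta$ maps $\Val_{k+1}^\pm(\RR^n,V)^\infty$ to $\Z_k^\pm$.
\end{proposition}

\begin{proof}
Let $\tau_j$ be a form associated with $\phi_j$ by Lemma~\ref{lemma:variation}. Define $\delta\phi$ to be the smooth curvature measure given by $\sum_ju_j\tau_j$. Applying the lemma with $X(x)=\xi(x)e_j$ and summing over $j$, we obtain \eqref{eq:delta}.

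For $\xi=1$ the right-hand side of \eqref{eq:delta} vanishes by translation invariance, so $\delta\phi\in\Z$. For $\xi=x_i$ it equals \eqref{eq:A-val}, so $B\delta\phi=A\phi$. Uniqueness, linearity and equivariance now follow from the injectivity of $B$. The last assertion follows by letting scalar matrices act.
\end{proof}

\subsection{First moments are eigenvectors}

The following lemma is \cite[Proposition 5.10]{SW}. As it anchors our induction, we recall the argument given there.

\begin{lemma}\label{lemma:quadratic}
Let $\Phi\in\Z_{n-2}$ and write $(B\Phi)(K)=\int f\,dS_{n-1}(K)$, where $f\colon\RR^n\setminus\{0\}\to V$ is continuous and positively $1$-homogeneous. Then $y\mapsto\langle f(y),y\rangle$ is a quadratic form.
\end{lemma}

\begin{proof}
For $y\in(0,\infty)^n$, let $\Delta=\{x\in[0,\infty)^n\colon\langle x,y\rangle\leq1\}$ and $\gamma=((n-1)!\,y_1\cdots y_n)^{-1}$. The outer normals of the facets of $\Delta$, weighted by area, are $\gamma y$ and $-\gamma y_ie_i$. Hence
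$$(B\Phi)(\Delta)=\gamma\Big(f(y)+\sum_iy_if(-e_i)\Big).$$
The function $\langle\,\cdot\,,y\rangle-1$ vanishes on all $(n-2)$-faces of $\Delta$ other than $F_{ij}=\Delta\cap\{x_i=x_j=0\}$, and its integral over $F_{ij}$ is $-\gamma y_iy_j$. The number $c_{ij}=\varphi(N(F_{ij},\Delta))$ from Theorem~\ref{thm:curv-facts}(a) does not depend on $y$. Since $\Phi(\Delta,1)=0$,
$$\langle(B\Phi)(\Delta),y\rangle=\Phi(\Delta,\langle\,\cdot\,,y\rangle-1)=-\gamma\sum_{i<j}c_{ij}y_iy_j.$$
Thus $\langle f(y),y\rangle$ agrees with a quadratic form on the open positive orthant. The same holds for every orthonormal basis, and the claim follows because $\RR^n\setminus\{0\}$ is connected.
\end{proof}

\begin{proposition}\label{prop:eigen}
Let $0\leq k\leq n-1$ and $\Phi\in\Z_k(\RR^n)$. If $\phi=B\Phi$ is smooth, then $A\phi=(n-k)\phi$.
\end{proposition}

\begin{proof}
We fix $k$ and use induction on $n$. If $n=k+1$, then $\phi=\vol\otimes v$ for some $v\in V$. Since $\det(\id+tE_{ji})=1+t\delta_{ij}$, formula \eqref{eq:A-val} gives $A\phi=\phi$.

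Let $n=k+2$, and choose $f$ as in Lemma~\ref{lemma:quadratic} and smooth. For $g\in G$ we have
$$\phi(gK)=|\det g|\int_{S^{n-1}}f(g^{-\top}u)\,dS_{n-1}(K,u).$$
If $g=\id+tE_{ji}$, then $g^{-\top}y=y-ty_je_i+O(t^2)$. By \eqref{eq:A-val}, the valuation $(A\phi)_i$ is therefore represented by the function
$$f_i(y)-\sum_jy_j\,\partial_if_j(y)=2f_i(y)-\partial_i\langle f(y),y\rangle.$$
The last term is linear by Lemma~\ref{lemma:quadratic}, so it does not contribute. Hence $A\phi=2\phi$.

Now let $n\geq k+3$. Restricting $\Phi$ to convex bodies in $\RR^{n-1}=\{x_n=0\}$, we obtain $\Phi'\in\Z_k(\RR^{n-1})$. The valuation $\phi'=B\Phi'$ is the restriction of $(\phi_1,\ldots,\phi_{n-1})$. It is smooth, because restriction of valuations is continuous and $GL(n-1,\RR)$ equivariant.

Let $K\subseteq\RR^{n-1}$. Then $\phi_n(K)=0$. Also $(A\phi)_n(K)=0$, since $\id+tE_{jn}$ fixes $K$. Next let $i<n$. By the inductive hypothesis for $\Phi'$, the terms with $j<n$ in \eqref{eq:A-val} add up to $(n-1-k)\phi_i(K)$. For the term with $j=n$, observe that $K_t=(\id+tE_{ni})K$ lies in the hyperplane $\{x_n=tx_i\}$. As $\Phi(K_t)$ is supported in $K_t$,
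$$\phi_n(K_t)=\Phi(K_t,x_n)=t\,\Phi(K_t,x_i)=t\,\phi_i(K_t).$$
The derivative at $t=0$ is $\phi_i(K)$.

We have shown that $A\phi-(n-k)\phi$ vanishes on convex bodies in $\RR^{n-1}$. The same argument applies to all rotations of $\Phi$, and $A$ and $B$ are equivariant. So $A\phi-(n-k)\phi$ vanishes on all convex bodies with empty interior. Its degree is $k+1\leq n-2$, and hence it is zero by Theorem~\ref{thm:val-facts}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
The first assertion is contained in Proposition~\ref{prop:delta}. For the second, Proposition~\ref{prop:eigen} gives $B\delta B\Phi=AB\Phi=(n-k)B\Phi$, and $B$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Theorem~\ref{thm:curv-facts}(b) and (d), it suffices to show that each $\Phi\in\Curv_k^\infty$ with $k\leq n-1$ lies in $\Curv^{sm}$. Since $\glob\Phi$ is a smooth valuation, there is $\Psi\in\Curv_k^{sm}$ with $\Phi-\Psi\in\Z_k$. This difference is a smooth vector, and hence so is $B(\Phi-\Psi)$. By Theorem~\ref{thm:inversion},
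\[\Phi=\Psi+\frac1{n-k}\,\delta B(\Phi-\Psi)\in\Curv^{sm}.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:quadratic}
Let $0\leq k\leq n-1$. On $\Val_{k+1}^\pm(\RR^n,V)^\infty$ one has $A^2=(n-k)A$. The kernel of $A$ is the kernel of $\delta$, and the kernel of $A-(n-k)$ is $B(\Z_k^\pm\cap\Curv^{sm})$.
\end{corollary}

\begin{proof}
We have $A^2\phi=AB\delta\phi=(n-k)B\delta\phi=(n-k)A\phi$. Since $B$ is injective, $\ker A=\ker\delta$. If $A\phi=(n-k)\phi$, then $\phi=B(\delta\phi)/(n-k)$. The reverse inclusion is Proposition~\ref{prop:eigen}.
\end{proof}

\section{Irreducibility of the kernel of the globalization map}

It remains to see that the two eigenspaces of $A$ are irreducible. This is a general phenomenon, in the spirit of the translation principle of Jantzen and Zuckerman \cite{Zuckerman}. We give a direct proof. It uses the defining relation of the degenerate affine Hecke algebra, which acts on $M\otimes V\otimes V$ as in the work of Arakawa and Suzuki \cite{AS}.

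\begin{lemma}\label{lemma:algebra}
Let $M$ be an irreducible admissible module. If $A_M$ is diagonalizable, then each of its eigenspaces is an irreducible submodule of $M\otimes V$.
\end{lemma}

\begin{proof}
Let $W$ be the eigenspace for the eigenvalue $a$, and let $P\colon M\otimes V\to W$ be the projection along the other eigenspaces. On $M\otimes V\otimes V$ consider the operators
$$A_1=A_M\otimes\id,\qquad A_2=A_{M\otimes V},\qquad P_1=P\otimes\id,$$
and let $\sigma$ exchange the two factors $V$. Since $\sigma=\sum_{i,j}\id\otimes E_{ij}\otimes E_{ji}$, we have
$$A_2=-\sum_{i,j}\big(E_{ij}\otimes\id\otimes E_{ji}+\id\otimes E_{ij}\otimes E_{ji}\big)=\sigma A_1\sigma-\sigma.$$
Thus $\sigma A_2=A_1\sigma-\id$. Together with $P_1A_1=aP_1$, this yields
\begin{equation}\label{eq:hecke}
P_1\,\sigma\,(a-A_2)=P_1.
\end{equation}

Let $N\subseteq W$ be a nonzero submodule. Then $A_2$ preserves $N\otimes V$, and $P_1$ is the identity on this space. By \eqref{eq:hecke}, $a-A_2$ is injective on $N\otimes V$. It preserves the $O(n)$ isotypic components, which are finite-dimensional, so it maps $N\otimes V$ onto itself. Using \eqref{eq:hecke} again, we find
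$$P_1\sigma(N\otimes V)=N\otimes V.$$
For $w=\sum_iw_i\otimes e_i\in N$ we have $P_1\sigma(w\otimes e_j)=\sum_iP(w_i\otimes e_j)\otimes e_i$. Hence $P(w_i\otimes e_j)\in N$ for all $i$ and $j$.

The span of the components $w_i$ of all $w\in N$ is the image of the contraction $N\otimes V^*\to M$. It is a nonzero submodule, so it equals $M$. Therefore $W=P(M\otimes V)\subseteq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Val}]
The module $M=(\Val_{k+1}^\mp)^\fin$ is irreducible, admissible and infinite-dimensional. By Corollary~\ref{cor:quadratic},
$$\Val_{k+1}^\pm(\RR^n,V)^\fin=M\otimes V=W_0\oplus W_{n-k},$$
where $A$ acts on $W_a$ by the scalar $a$. Suppose that one summand is zero. Then $A$ is a scalar, and \eqref{eq:A} shows that $E_{ji}$ annihilates $M$ for $i\neq j$. So $SO(n)$ acts trivially on $M$, which is impossible for an infinite-dimensional admissible module. Thus both summands are nonzero, and they are irreducible by Lemma~\ref{lemma:algebra}. They are the modules underlying the two eigenspaces described in Corollary~\ref{cor:quadratic}.
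\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
We keep the notation of the previous proof. By Proposition~\ref{prop:eigen}, $B$ restricts to an injective homomorphism of modules $(\Z_k^\pm)^\fin\to W_{n-k}$. It is surjective, because $\delta/(n-k)$ is an equivariant right inverse. Hence $(\Z_k^\pm)^\fin$ is nonzero and irreducible, and so is $\Z_k^\pm$.
\end{proof}

\section{Invariant subspaces of the space of curvature measures}

To prove Theorem~\ref{thm:lattice}, we show that the quadratic identity for $A$, which holds for valuations of degree $k\leq n-2$, fails on every nonzero module of curvature measures of the same degree.

\subsection{The density of a smooth curvature measure}
Let $0\leq k\leq n-1$. For $u\in S^{n-1}$, let $\calM_k(u)$ be the complex span of the $k\times k$ minors, regarded as functions on the space of real symmetric $n\times n$ matrices $R$ with $Ru=0$. These spaces form an $O(n)$ equivariant vector bundle $\calM_k$ over $S^{n-1}$.

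Let $\Phi\in\Curv_k^{sm}$ be given by a form $\omega$ of bidegree $(k,n-1-k)$. Put
$$q_\Phi(u,R)=\omega_{(0,u)}\big((Rb_1,b_1),\ldots,(Rb_{n-1},b_{n-1})\big),$$
where $b_1,\ldots,b_{n-1}$ is a positively oriented orthonormal basis of $T_uS^{n-1}$. Then $q_\Phi$ is a smooth section of $\calM_k$. If $K$ is of class $C^2_+$, then $u\mapsto(\nabla h_K(u),u)$ parametrizes $\nc(K)$, so that
\begin{equation}\label{eq:density}
\Phi(K,f)=\int_{S^{n-1}}f(\nabla h_K(u))\,q_\Phi\big(u,D^2h_K(u)\big)\,du.
\end{equation}
If $Ru=0$ and $R$ is positive definite on $u^\perp$, then $R=D^2h_L(u)$ for the ellipsoid $L$ with
\begin{equation}\label{eq:ellipsoid}
h_L(y)^2=\langle Ry,y\rangle+\langle u,y\rangle^2.
\end{equation}
Therefore $\Phi$ and $q_\Phi$ determine each other.

The normal cycle of a polytope $P$ is the union of the sets $F\times(N(F,P)\cap S^{n-1})$, and $\omega$ vanishes on such a set unless $\dim F=k$. If $b_1,\ldots,b_k$ are parallel to $F$, then $q_\Phi(u,\Pi_F)$ is the value of $\omega$ on $(b_1,0),\ldots,(b_k,0),(0,b_{k+1}),\ldots,(0,b_{n-1})$. Hence
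\begin{equation}\label{eq:polytope}
\Phi(P,\beta)=\sum_{F\in\calF_k(P)}\vol_k(F\cap\beta)\int_{N(F,P)\cap S^{n-1}}q_\Phi(u,\Pi_F)\,du.
\end{equation}

We extend $q_\Phi$ to be positively homogeneous of degree $k-n$ in its first argument.

\begin{lemma}\label{lemma:transform}
For $g\in G$ one has $q_{g^{-1}\cdot\Phi}(u,R)=|\det g|^{-1}q_\Phi(g^{-\top}u,gRg^\top)$.
\end{lemma}

\begin{proof}
Since $h_{gK}(y)=h_K(g^\top y)$, formula \eqref{eq:density} gives
$$\Phi(gK,f\circ g^{-1})=\int_{S^{n-1}}f\big(\nabla h_K(g^\top u)\big)\,q_\Phi\big(u,g\,D^2h_K(g^\top u)\,g^\top\big)\,du.$$
The integrand $J(u)$ is homogeneous of degree $-n$. For such functions, $\int J(u)\,du=|\det g|^{-1}\int J(g^{-\top}u)\,du$.
\end{proof}

By Theorem~\ref{thm:smooth}, $\fg$ acts on $\Curv_k^{sm}$, so $A$ is defined on $\Curv_k^{sm}\otimes V$. For $u\in S^{n-1}$ and $\Phi=\sum_j\Phi_j\otimes e_j$ in this space, put
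$$\nu_u(\Phi)=\sum_{j=1}^nu_j\,q_{\Phi_j}(u,\,\cdot\,)\in\calM_k(u).$$

\begin{lemma}\label{lemma:normal}
On $\Curv_k^{sm}\otimes V$ one has $\nu_u\circ A=(n-k-1)\,\nu_u$.
\end{lemma}

\begin{proof}
Let $X_j=\sum_iu_iE_{ji}=e_ju^\top$. By \eqref{eq:A}, $\sum_iu_i(A\Phi)_i=-\sum_jX_j\cdot\Phi_j$. Put $g=\id+tX_j$ and $\lambda=1+tu_j$, where $t$ is small. Then $\det g=\lambda$ and $g^\top u=\lambda u$, and $gRg^\top=R$ for every symmetric $R$ with $Ru=0$. By Lemma~\ref{lemma:transform},
$$q_{g^{-1}\cdot\Phi_j}(u,R)=(1+tu_j)^{n-k-1}q_{\Phi_j}(u,R).$$
The same lemma allows us to differentiate \eqref{eq:density} with respect to $t$ under the integral sign. We obtain $q_{-X_j\cdot\Phi_j}(u,R)=(n-k-1)u_j\,q_{\Phi_j}(u,R)$. Now sum over $j$.
\end{proof}

\subsection{Classification of invariant subspaces}

\begin{proposition}\label{prop:socle}
Every nonzero closed invariant subspace $N$ of $\Curv_k^\pm$ contains $\Z_k^\pm$.
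\end{proposition}

\begin{proof}
First let $k\leq n-2$, and suppose that the claim fails. By Theorem~\ref{thm:irr}, $N\cap\Z_k^\pm=\{0\}$, so $\glob$ embeds $N^\fin$ into $\Val_k^\infty$. The operator $A(A-(n-k+1))$ vanishes on $\Val_k^\infty\otimes V$. For $k\geq1$ this is Corollary~\ref{cor:quadratic}, and for $k=0$ already $A=0$. Hence the operator vanishes on $N^\fin\otimes V$.

Let $\Psi\in N^\fin$, which is smooth by Theorem~\ref{thm:smooth}, and let $u\in S^{n-1}$. By Lemma~\ref{lemma:normal},
$$0=\nu_u\big(A(A-(n-k+1))(\Psi\otimes u)\big)=-2(n-k-1)\,q_\Psi(u,\,\cdot\,).$$
Thus $\Psi=0$, which contradicts $N\neq\{0\}$.

Now let $k=n-1$. By Theorem~\ref{thm:val-facts}(b), $\Z_{n-1}$ consists of the $\Phi_f$ with $f$ linear. Extend each $f\in C(S^{n-1})$ to a positively $1$-homogeneous function on $\RR^n$. Then $g^{-1}\cdot\Phi_f=|\det g|\,\Phi_{f\circ g^{-\top}}$, as one checks on polytopes. So $\Z_{n-1}^+=\{0\}$, and $\Z_{n-1}^-$ is irreducible of dimension $n$. A nonzero closed invariant subspace $N\subseteq\Curv_{n-1}^-$ contains some $\Phi_f$ with $f$ odd and $f(e_1)\neq0$. As $\varepsilon\to0$,
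$$f(u_1,\varepsilon u_2,\ldots,\varepsilon u_n)\to f(u_1e_1)=f(e_1)\,u_1$$
uniformly on $S^{n-1}$. Since $f\mapsto\Phi_f$ is continuous, $N$ contains a nonzero element of $\Z_{n-1}^-$, and hence all of it.

Finally, $\Z_n=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $N\subseteq\Curv_k^\pm$ be a closed invariant subspace other than $\{0\}$ and $\Z_k^\pm$. By Proposition~\ref{prop:socle}, $N^\fin$ strictly contains $(\Z_k^\pm)^\fin$. So $\glob(N^\fin)$ is a nonzero submodule of the irreducible module $(\Val_k^\pm)^\fin$, and hence equals it. It follows that $N^\fin=(\Curv_k^\pm)^\fin$, that is, $N=\Curv_k^\pm$.

Let $k\leq n-1$. We have seen that $\Z_k^\pm$ is nonzero, except for $\Z_{n-1}^+$. By Theorem~\ref{thm:val-facts}(e), $\Z_k^\pm=\Curv_k^\pm$ if and only if $\Val_k^\pm=\{0\}$, which happens only for $\Val_0^-$.

The last assertion holds because the projections of $\Curv$ onto its graded components are linear combinations of the operators by which scalar matrices act.
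\end{proof}

\begin{remark}
The image of $\glob$ contains all smooth valuations. Weil \cite{Weil} asked whether it contains all continuous ones. This is not a question about closed invariant subspaces, and we do not answer it here.
\end{remark}

\section{Applications}

\subsection{Integral representation}
The idea of working with a finite family of ellipsoids is borrowed from Knoerr; compare \cite[Theorem D]{Knoerr:area}.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
By \eqref{eq:ellipsoid}, the evaluations at the matrices $D^2h_L(u)$, where $L$ runs over all ellipsoids, span the dual of $\calM_k(u)$. By compactness of the sphere, there are ellipsoids $L_1,\ldots,L_m$ such that
$$\calM_k(u)\to\CC^m,\qquad q\mapsto\big(q(D^2h_{L_l}(u))\big)_{l=1}^m,$$
is injective for every $u$. This bundle map has a smooth left inverse. In other words, there are smooth sections $a_l$ of $\calM_k$ with $q=\sum_lq(D^2h_{L_l}(u))\,a_l(u,\,\cdot\,)$ for all $q\in\calM_k(u)$.

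Fix $K$ of class $C^2_+$ and $f\in C_0(\RR^n)$. Choose $f_l\in C_0(\RR^n)$ with
$$f_l(\nabla h_{L_l}(u))=f(\nabla h_K(u))\,a_l\big(u,D^2h_K(u)\big),\qquad u\in S^{n-1}.$$
If $\Phi$ is smooth, then \eqref{eq:density} shows that $\Phi(K,f)=\sum_l\Phi(L_l,f_l)$ and that $\Phi(L_l)$ is supported in $\partial L_l$. Both conditions are closed in $\Phi$. By Theorem~\ref{thm:smooth}, they hold for all $\Phi\in\Curv_k$. Since $f$ was arbitrary, the theorem follows.
\end{proof}

\subsection{A local version of McMullen's conjecture}

\begin{proof}[Proof of Corollary~\ref{cor:mcmullen}]
By \eqref{eq:steiner}, $g\cdot C_k^L=|\det g|^{-1}C_k^{gL}$. Hence both closed spans are invariant. The curvature measure $C_k^{B^n}$ is even and does not belong to $\Z$. So Theorem~\ref{thm:lattice} gives the second assertion.

For the first, it remains to find $L$ such that the odd part of $C_k^L$ generates $\Curv_k^-$. Let $k\geq1$, and let $L$ have no center of symmetry. If $V(\,\cdot\,[k],L[n-k])$ were even, then by polarization so would be
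$$K\mapsto V(K,B^n[k-1],L[n-k])=\frac1n\int_{S^{n-1}} h_K\,dS_{n-k}(L).$$
Then $S_{n-k}(L)=S_{n-k}(-L)$, contrary to the Aleksandrov--Fenchel--Jessen theorem \cite[Section 8.1]{Schneider:BM}. Thus the odd part of $C_k^L$ is not in $\Z$, and Theorem~\ref{thm:lattice} applies.

For $k=0$, take $L=B^n+z$ with $0<|z|<1$. The measure $C_0^L(B^n)$ has density $\frac1n(1+\langle z,u\rangle)$ on the sphere. So $C_0^L$ has a nonzero odd part, which generates the irreducible representation $\Curv_0^-$.
\end{proof}

\subsection{Characterization of tensor-valued curvature measures}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Suppose first that $\Gamma$ is translation invariant. We may assume that it is homogeneous of degree $k$. If $k=n$, then $\Gamma(K,\beta)$ is $\vol(K\cap\beta)$ times an $O(n)$ invariant tensor, and the claim is clear.

Let $k\leq n-1$. The coordinates of $\Gamma$ span a finite-dimensional $O(n)$ invariant subspace of the admissible representation $\Curv_k$. They are thus smooth vectors, and smooth curvature measures by Theorem~\ref{thm:smooth}. Let $q$ be the resulting $\TT^p$-valued density. By Lemma~\ref{lemma:transform},
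$$q(\vartheta u,\vartheta R\vartheta^{-1})=\vartheta\,q(u,R),\qquad\vartheta\in O(n).$$
For a $k$-dimensional subspace $F\subseteq u^\perp$, the polynomial $q(u,\Pi_F)$ is therefore invariant under $O(F)\times O(F^\perp\cap u^\perp)$. Consequently,
\begin{equation}\label{eq:tensor}
q(u,\Pi_F)=\sum_{l=0}^d c_l(u,Q)\,Q_F^l,
\end{equation}
where $c_l(u,Q)$ is a linear combination of the tensors $Q^mu^s$ with $2m+s+2l=p$. Since $O(n)$ acts transitively on the pairs $(u,F)$, the same coefficients work for all pairs. If $k=0$, then $Q_F=0$, and if $k=n-1$, then $Q_F=Q-u^2$. In these cases we may take $d=0$.

Let $1\leq k\leq n-2$ and $c_d\neq0$. We claim that $d\leq1$. Choose a subspace $F_0\subseteq u^\perp$ of dimension $k-1$ and orthonormal vectors $b,b'\in F_0^\perp\cap u^\perp$. Put $v_\theta=b\cos\theta+b'\sin\theta$ and $F(\theta)=F_0+\RR v_\theta$. Then $\Pi_{F(\theta)}=\Pi_{F_0}+v_\theta v_\theta^\top$. As the second summand has rank one, every minor of this matrix is a trigonometric polynomial of degree at most $2$ in $\theta$. On the other hand, $Q_{F(\theta)}=Q_{F_0}+v_\theta^2$. So the right-hand side of \eqref{eq:tensor}, evaluated at a generic point of $\RR^n$, is a trigonometric polynomial of degree exactly $2d$. This proves the claim.

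By \eqref{eq:polytope} and \eqref{eq:tensor}, $\Gamma$ agrees on polytopes with a linear combination of the maps $Q^m\phi_k^{0,s,l}$ listed in the theorem. By continuity, they agree on all convex bodies.

The general case is reduced to this one as in \cite{HugSchneider}. We use induction on the largest $r$ with $\Gamma_r\neq0$, the case $r=0$ having been treated. We have
$$\Gamma_r(K,\beta)\,t^r=\frac1{r!}\sum_{i=0}^r(-1)^{r-i}\binom ri\,\Gamma(K+it,\beta+it),$$
and multiplication by $t^r$ is injective for $t\neq0$. Hence $\Gamma_r$ is measure-valued, local, continuous and $O(n)$ covariant. It is also translation invariant, as one sees by comparing the terms of degree $r$ in $t$ in
$$\sum_j\Gamma_j(K+z,\beta+z)\,t^j=\sum_j\Gamma_j(K,\beta)\,(z+t)^j.$$
By the first part, $\Gamma_r$ is a linear combination of maps $Q^m\phi_k^{0,s,l}$ of the permitted form. The same combination of the maps $Q^m\phi_k^{r,s,l}$ is $\int_\beta x^r\,d\Gamma_r(K,x)$. This map satisfies the hypotheses of the theorem, and its leading coefficient under translations is $\Gamma_r$. Subtracting it from $\Gamma$ lowers $r$, which completes the induction.
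\end{proof}

\end{document}
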